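# Heun equations at the poles of Painlevé transcendents: a short uniform proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Xu and Zhao showed, for seven equations of Heun class, that the accessory parameters with prescribed monodromy data form a discrete set, given by the pole (or zero) parameters of a single Painlevé transcendent. We give one proof for all seven equations. A transport equation continues the isomonodromic solutions through the pole, the maximum principle preserves their Stokes data, and Liouville's theorem gives uniqueness.

## 1. Known results and what is new

Each Painlevé equation governs the isomonodromic deformation of a second-order linear equation with one apparent singularity [F, JM]. When the apparent singularity runs into a true one, the linear equation becomes an equation of Heun class. The difficulty is to show that this singular limit exists and preserves the monodromy data.

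The limit has been studied one equation at a time:

- for PII by Its and Novokshenov [IN], and by Bertola, Chavez-Heredia and Grava [BCG];
- for PI by Masoero [M], whose separate argument for convergence of the Stokes data is also invoked in [BCG];
- for PIV by Masoero and Roffelsen [MR];
- for PVI by Dubrovin and Kapaev [DK], who use three Schlesinger transformations and computer-aided calculation (see also [LLNZ, CKL, EG]).

Xia, Xu and Zhao [XXZ, Theorems 1–7] state the result for seven equations. They compute the seven limits separately, using tau functions, and write out the monodromy argument in two cases.

The theorem below is theirs. The contribution here is the proof, which rests on two observations that I have not found used for this purpose.

1. A basis of solutions changes only by a scalar factor along the characteristics of the deformation equation. The Wronskian determines this factor, so the limit exists automatically (Lemma 1).
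2. The basis is then holomorphic in a full disc around the pole. The ordinary asymptotic bounds on the boundary circle therefore hold at the centre (Lemma 3).

The proof needs no tau functions, Schlesinger transformations, estimates near the collision, or solvability of Riemann–Hilbert problems. The only limit computed case by case is the explicit formula in the statement. The proof also covers resonant exponents and corrects one constant in [XXZ]. The asymptotic applications in [XXZ, §9] are not discussed.

## 2. The theorem

Primes denote $\partial_z$ and dots denote $\partial_x$. Let $\mathcal H(a,q)$ be the equation
$$\sigma w''+\tau w'+(\eta-q)w=0, \tag{1}$$
with the polynomials of Table 1 evaluated at $x=a$. Each case is named after its Painlevé equation. The last column lists the parameters of that equation in the standard form [DLMF, §32.2].

**Table 1.**

| Case | $\sigma$ | $\tau$ | $\eta$ | Painlevé parameters |
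|---|---|---|---|---|
| I (RTHE) | $1$ | $0$ | $-4z^3-2xz$ | none |
| II (THE) | $1$ | $2z^2+x$ | $pz$ | $\frac{3-p}2$ |
| IV (BHE) | $z$ | $2z^2+2xz+\gamma$ | $pz$ | $p-\gamma-2,\ -2(\gamma-1)^2$ |
| VI (HE) | $z(z-1)(z-x)$ | $\sigma\left(\frac\gamma z+\frac\delta{z-1}+\frac\epsilon{z-x}\right)$ | $\alpha\beta z$ | $\frac{\nu^2}2,\ -\frac{(1-\gamma)^2}2,\ \frac{(1-\delta)^2}2,\ \frac{\epsilon(2-\epsilon)}2$ |
| 34 (RBHE) | $z$ | $2\alpha$ | $-z^2-xz$ | see below |
| III (DHE) | $z^2$ | $\frac12z^2+\gamma z-\frac12x^2$ | $pz$ | $2\gamma-2,\ 2\gamma-8p,\ 1,\ -1$ |
| V (CHE) | $z(z-x)$ | $\sigma+\gamma(z-x)+\delta z$ | $pz$ | $\frac{\kappa^2}2,\ -\frac{(\gamma-p)^2}2,\ 2-\gamma-\delta,\ -\frac12$ |

Equation P34 is $\ddot y=(\dot y^2-4\alpha^2)/(2y)+4y^2+2xy$.

In case V, $\kappa=p-\delta+1$. The formulas of [XXZ] divide by $\kappa$, and we too take $\kappa\ne0$.

In case VI, $\gamma+\delta+\epsilon=\alpha+\beta+1$, and we put
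$$\nu=1+\alpha-\beta,\qquad c(x)=\gamma+\epsilon+(\gamma+\delta)x,\qquad q_*(x)=\alpha c(x)-\alpha\beta(1+x).$$

The variables $x,a$ range over the natural domain $T$ of the Painlevé solutions. This is the universal cover of $\mathbb C\setminus\{0\}$ in cases III and V, that of $\mathbb C\setminus\{0,1\}$ in case VI, and $\mathbb C$ otherwise.

Call $(a,b)$ a *special pair* of a solution $y$ if $y$ has the expansion in Table 2, where $s=x-a$.

**Table 2.**

| Case | Expansion of $y$ | $Q(a,b)$ |
|---|---|---|
| I | $s^{-2}-\frac a{10}s^2-\frac16s^3+bs^4+\cdots$ | $-28b$ |
| II | $s^{-1}-\frac a6s+\frac{p-5}8s^2+bs^3+\cdots$ | $-10b-\frac{a^2}{18}$ |
| IV | $s^{-1}-a+\frac{a^2+2p-2\gamma-8}3s+bs^2+\cdots$ | $-b-(p-\frac52)a$ |
| VI, $\nu\ne0$ | $\frac{a(a-1)}{\nu s}+b+\cdots$ | $q_*(a)-\nu\left(\nu b+\frac12c(a)-2a\right)$ |
| VI, $\nu=0$ | $bs^{-2}+\cdots,\quad b\ne0$ | $q_*(a)+a^2(a-1)^2/b$ |
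| 34 | $2\alpha s+bs^2+\cdots$ | $b$ |
| III | $s^{-1}-\frac{2\gamma-1}{2a}+bs+\cdots$ | $\frac{a^2}8(1-3b)+\frac{(2\gamma-1)(2\gamma+3)}{32}$ |
| V | $\frac a{\kappa s}+b+\cdots$ | $\frac\kappa2(a+1+\gamma+p+\kappa-2\kappa b)-\gamma p$ |

### Monodromy data

The singular points of (1) are $\infty$ and the zeros of $\sigma$. In the local coordinate $t=1/z$ or $t=z-z_0$, the formal solutions have leading terms $f_j=t^{r_j}e^{\varphi_j}$, $j=1,2$. At a regular singular point $\varphi_j=0$, and a logarithm may occur.

In the space of solutions on the universal cover of $\{z:\sigma\ne0\}$, we *mark* the following lines:

- at an irregular point, the line of recessive solutions along each ray on which the leading term of $\varphi_1-\varphi_2$ is not purely imaginary;
- at a regular singular point with $r_1-r_2\in\mathbb Z_{\ge0}$, the line spanned by the solution $t^{r_1}(1+O(t))$.

Two equations have the *same monodromy data* if some isomorphism of their solution spaces commutes with analytic continuation and matches the marked lines. Loops and sectors are carried along continuously as $x$ moves in $T$. The data of a Painlevé solution are those of its Jimbo–Miwa linear problem, recalled in §3.

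This is the usual equality of Stokes and connection matrices, up to normalization of the canonical bases. Indeed, those bases consist of recessive solutions and Frobenius solutions. At an irregular point the isomorphism rescales the bases of all sectors by one diagonal matrix, because Stokes matrices have unit diagonal.

In cases I and 34 this diagonal matrix commutes with the antidiagonal formal monodromy. It is therefore scalar, and the Stokes multipliers are exactly equal. In the other cases the diagonal freedom is unavoidable, since $y$ determines its Jimbo–Miwa matrix only up to diagonal conjugation.

Call $(a,q)$ *exceptional* in the following three situations:
$$\text{34: }\ \alpha=q=0;\qquad \text{V: }\ \gamma=q=0;\qquad \text{VI: }\ \nu=0,\ q=q_*(a).$$
The statement fails for these pairs (Remark 1).

**Theorem.** *Fix a case and its parameters, and let $(a,q)\in T\times\mathbb C$ be non-exceptional.*

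1. *Exactly one solution $y$ of the Painlevé equation has the monodromy data of $\mathcal H(a,q)$.*
2. *The pairs whose Heun equation has these data are exactly the pairs $(a_n,Q(a_n,b_n))$, where $(a_n,b_n)$ runs through the special pairs of $y$.*
3. *These pairs form a discrete set.*

## 3. The classical input

Put $e=\infty$ in cases I, II, IV, VI, and $e=0$ in cases 34, III, V. The scalar form of the Jimbo–Miwa problem is
$$\sigma w''+\tilde\tau w'+(\tilde\eta-H)w=\frac{\sigma w'-Pw}{z-\lambda}, \tag{2}$$
where $\lambda,P,H$ depend only on $x$, and
$$(\tilde\tau,\tilde\eta)=\begin{cases}(\tau,\ \eta-d\,z),&e=\infty,\\ (\tau+\sigma/z,\ \eta),&e=0.\end{cases}$$
The constant $d$ equals $0,2,2,\alpha$ in cases I, II, IV, VI. This uniform notation follows [DIL]. The appendix derives (2) from the matrices used in [XXZ].

**Table 3.**

| Case | $\lambda$ | $P$ | $N$ |
|---|---|---|---|
| I | $y$ | $\dot y$ | $\frac12$ |
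| II | $y$ | $\dot y-y^2-\frac x2$ | $\frac12$ |
| IV | $y/2$ | $\frac12(\dot\lambda+1-\tau(\lambda))$ | $z$ |
| VI | $y$ | $\frac12\big(x(x-1)\dot y+(2y-1)(y-x)-\tau(y)\big)$ | $\frac{z(z-1)(\lambda-x)}{x(x-1)}$ |
| 34 | $y$ | $\frac12\dot y-\alpha$ | $z$ |
| III | $-x/y$ | $\frac14x\dot\lambda-\frac12\tau(\lambda)$ | $2\lambda z/x$ |
| V | $\frac{x(v+\gamma)}{v+\gamma-y(v+\kappa)}$ | $-xv-p\lambda$ | $z(\lambda-x)/x$ |

In case V, the function $v$ is defined by
$$2v(y-1)^2=xy-x\dot y-(y-1)(\kappa y-\gamma-p). \tag{3}$$

All solutions of (2) are holomorphic at $z=\lambda$. Evaluating (2) there gives $\sigma w'=Pw$, and then
$$H=\left[\tilde\eta+\frac{P(P+\tilde\tau-\sigma')}{\sigma}\right]_{z=\lambda}. \tag{4}$$

Call $x$ *ordinary* if the linear problem is holomorphic at $x$ and $\lambda(x)$ is not a singular point of (1). The non-ordinary points form a discrete set, except for certain degenerate solutions in case V. For those, the monodromy data are the data of the matrix system in the appendix.

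We use two standard facts.

**(A) Painlevé solutions** [GLS]. Every solution is meromorphic on $T$. Every expansion in Table 2, other than $\alpha=b=0$ in case 34, belongs to a solution.

For P34, meromorphy follows from that of PII. The local solution comes from Cauchy's theorem for the differentiated equation $\dddot y=12y\dot y+4x\dot y+2y$.

**(B) Isomonodromy at ordinary points** [F, JMU, JM, FIKN]. For ordinary $x$, equation (2) has a basis $W=(w_1,w_2)$, multivalued and holomorphic in $(z,x)$ where $\sigma\neq0$, such that
$$\dot W=\xi W'+\chi W,\qquad \xi=\frac N{z-\lambda}, \tag{5}$$
with $\chi$ scalar. In this basis the monodromy matrices and the marked lines are independent of $x$. The asymptotics of the marked solutions are locally uniform in $x$.

Resonance causes no exception in (B). At a regular singular point, the $x$-equation for $(w,t\,\partial_tw)$ at fixed $t$ is holomorphic at $t=0$, so it preserves orders of growth.

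Neither fact says anything about the linear problem at a special pair.

## 4. Passing through a special pair

At a special pair, $\lambda(a)=e$. Moreover $\lambda\not\equiv e$ if $(a,Q(a,b))$ is non-exceptional. Both claims are immediate except in case V. There, dividing (3) by $y$ gives
$$\lim_{x\to a}2yv=a+1+\gamma+p+\kappa-2\kappa b,\qquad\text{so}\qquad Q=\kappa\lim_{x\to a} yv-\gamma p. \tag{6}$$
Hence $v(a)=\lambda(a)=0$. If $\lambda\equiv0$, then $v\equiv-\gamma$, which forces $\gamma=Q=0$.

**Proposition.** *If $(a,b)$ is a special pair of $y$ and $\lambda\not\equiv e$, then $\mathcal H(a,Q(a,b))$ has the monodromy data of $y$.*

We prove this in three lemmas. Take a small closed disc $\Delta$ centred at $a$ whose other points are ordinary. Put $\ell=1-z/\lambda$ if $e=\infty$, and $\ell=z-\lambda$ if $e=0$. Let
$$\rho=\exp\Big(-\int^z\frac{\tilde\tau}{\sigma}\,dz\Big),$$
with a fixed base point. By Abel's formula, we can multiply $W$ by a function of $x$ so that
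$$\det(W,W')=\rho\,\ell. \tag{7}$$
This changes only $\chi$ in (5).

**Lemma 1.** *Every branch of $W$ extends holomorphically to $x=a$ wherever $\sigma\neq0$.*

*Proof.* Suppose $\sigma(z_0,a)\ne0$. Then $z_0\neq\lambda(a)$. Since $N$ has degree at most one in $\lambda$, the function $\xi$ is holomorphic at $(z_0,a)$, even when $\lambda(a)=\infty$.

Straighten the vector field $\partial_x-\xi\partial_z$. That is, choose coordinates $(\zeta,x)$ on a small bidisc $U$ about $(z_0,a)$ in which it becomes $\partial_x$. Equation (5) now reads $\partial_xW=\chi W$.

Start with any germ of $W$ in $U$ at a time $x_1\ne a$, and put $F(\zeta)=W(\zeta,x_1)$. Then $W=\mu(\zeta,x)F(\zeta)$ with $\mu$ scalar. By (7),
$$\mu^2=\frac{\rho\,\ell}{\zeta'\,\det(F,\partial_\zeta F)}.$$
The right side is holomorphic and nowhere zero on all of $U$. So $\mu$, and hence $W$, extends to $U$. ∎

By continuity, $W(\cdot,a)$ satisfies (7) and has the same monodromy matrices as $W(\cdot,x)$.

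**Lemma 2.** *$W(\cdot,a)$ is a basis of solutions of $\mathcal H(a,Q(a,b))$.*

*Proof.* With all terms of (2) moved to the left, the coefficient of $w$ is
$$\tilde\eta-H+\frac P{z-\lambda}=\sigma\,\frac{\det(W',W'')}{\det(W,W')}.$$
By Lemma 1, it is holomorphic at $x=a$. Define
$$(h,k)=\begin{cases}(H+P/\lambda,\ \ d+P/\lambda^2),&e=\infty,\\ (H,\ P),&e=0.\end{cases}$$
The coefficient equals $\tilde\eta-h+(d-k)z/\ell$ in the first case and $\eta-h+k/\ell$ in the second. Taking two values of $z$ shows that $h$ and $k$ are holomorphic at $a$.

If $k(a)=0$, then (2) at $x=a$ is exactly $\mathcal H(a,h(a))$. It remains to read off $k(a)=0$ and $h(a)=Q$ from (4) and the tables.

**I.** Here $k=\dot y/y^2\to0$ and $h=\dot y^2-4y^3-2xy+\dot y/y$. The four summands have constant terms $-16b,\ -12b,\ 0,\ 0$.

**II.** Here $P\sim-2y^2$, so $k\to0$. Also
$$h=\dot y^2-y^4-xy^2-\tfrac14x^2+(p-3)y+(\dot y-\tfrac12x)/y.$$
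The constant terms are $\frac{a^2}{36}-6b,\ -\frac{a^2}6-4b,\ \frac{a^2}3,\ -\frac{a^2}4,\ 0,\ 0$, and their sum is $Q$.

**IV.** Here $h=(P/\lambda)(P+\tau(\lambda))+(p-2)\lambda$, with
$$P/\lambda=-s^{-1}-a+O(s),\qquad P+\tau(\lambda)=\tfrac12(p-2)+(b-\tfrac12a)s+O(s^2).$$
So $k\to0$ and $h\to-b+\frac12a-(p-2)a=Q$.

**VI.** Write $P=-\alpha y^2+my$, so that $k=m/y$. Since $\tau=(\alpha+\beta+1)z^2-cz+\gamma x$, we get
$$2m=x(x-1)\dot y/y+\nu y+c-1-2x+O(1/y),$$
$$(y-1)(y-x)h=(q_*-\nu m)y^2+m^2y+O\big((1+|m|)|y|\big).$$
If $\nu\ne0$, then $m\to\nu b+\frac12c(a)-2a$. If $\nu=0$, then $m\sim-a(a-1)/s$, so $m^2/y\to a^2(a-1)^2/b$. In both cases $k\to0$ and $h\to Q$.

**34.** Here $k=P=bs+O(s^2)$ and $h=P(P+2\alpha)/y-y^2-xy\to b$.

**III.** Here
$$\frac{4P}{\lambda^2}=\dot y+y^2+\frac{(2\gamma-1)y}x-1\ \longrightarrow\ 3b-1-\frac{(2\gamma-1)(2\gamma+3)}{4a^2}.$$
So $k\to0$, and $h=p\lambda+P(P+\tau(\lambda)-\lambda)/\lambda^2\to-\frac12a^2\lim P/\lambda^2=Q$.

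**V.** Here $k=-xv-p\lambda\to0$. The definition of $\lambda$ says that $(v+\gamma)/\lambda=y(v+\kappa)/(\lambda-x)$. Hence
$$h=p\lambda+P\Big(1+\frac{v+\gamma}\lambda-\frac{v+\kappa}{\lambda-x}\Big)=\frac{x\,yv\,(v+\kappa)}{x-\lambda}-p(v+\gamma)+o(1).$$
This tends to $Q$ by (6). ∎

**Lemma 3.** *In the basis $W$, the marked lines at $x=a$ are the same as at $x\ne a$.*

*Proof.* Let $w$ be a constant linear combination of $w_1,w_2$ that spans a marked line for $x\ne a$. Let $f=t^re^{\varphi}$ be its leading term for (2). The function $\varphi$ is holomorphic in $x\in\Delta$, and at $x=a$ it is the corresponding exponential part for (1).

Fix the ray in question, and shrink $\Delta$ so that the same ray serves for all $x\in\Delta$. By (B), $|w/f|\le C$ for small $t$ on the ray and $x\in\partial\Delta$. By Lemma 1, $w/f$ is holomorphic in $x\in\Delta$ for each such $t$. The maximum principle gives
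$$|w(t,a)|\le C\,|f(t,a)|.$$
At an irregular point, this says that $w(\cdot,a)$ is recessive, as required.

At a regular singular point with a logarithm, the marked line is the only eigenline of the local monodromy, so it is preserved.

Without a logarithm, (2) has exponents $r$ and $r-j$ for an integer $j\geq1$. The exponents of (1) are the same, except at $e$, where one of them is raised by $1$. They remain distinct because the local monodromy is still scalar. The smaller one is thus less than $r$ by a positive integer. So the bound $w=O(t^r)$ puts $w(\cdot,a)$ on the marked line. ∎

This proves the Proposition.

## 5. Uniqueness and proof of the theorem

The next lemma is a scalar form of the usual Liouville argument for Riemann–Hilbert problems.

**Lemma 4.** *Let $y$ be as in the Proposition. Any solution $\hat y$ with the same monodromy data equals $y$.*

*Proof.* Fix a generic $x$. Let $W,\hat W$ be bases for the two linear problems that correspond under the given isomorphism. They have equal monodromy matrices, so by (7) the function
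$$R=\frac{\det(W,\hat W)}{\sigma\rho}$$
is single-valued and holomorphic where $\sigma\neq0$.

Near a singular point, compute the determinant in a Frobenius basis, or sector by sector in the canonical bases. The isomorphism preserves marked lines and monodromy eigenvectors, so corresponding solutions obey the same bounds. Thus $\det(W,\hat W)=O(f_1f_2\log t)$.

Put $\omega=(\varphi_1-\varphi_2)'$ at an irregular point and $\omega=t'/t$ at a regular singular point. The Wronskian $\rho\ell$ has the order of $f_1f_2\,\omega$, so
$$R=O\Big(\frac{\ell\log t}{\sigma\omega}\Big).$$
By Table 1, $\sigma\omega$ has a nonzero limit at each finite singular point. At infinity it has order $z^{3/2}$ in cases I and 34, and order $z^2$ otherwise. So $R$ is entire and tends to $0$. Hence $R=0$.

It follows that $\hat W=gW$ for a scalar function $g\not\equiv0$. This function is holomorphic at $\lambda$, because $W(\lambda)\ne0$. The Wronskian of $\hat W$ is $\rho\hat\ell$ for a polynomial $\hat\ell$ of degree at most one, so $\hat\ell=g^2\ell$. Then $\hat\ell(\lambda)=0$, so $\hat\ell$ is a multiple of $\ell$ and $g$ is constant.

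We used only upper bounds on $\hat W$ and the form of its Wronskian. The argument therefore also applies to the first row of a degenerate system in case V.

The two equations (2) thus coincide, so $\hat\lambda=\lambda$ and $\hat P=P$. Outside case V, $\lambda$ determines $y$. In case V we have
$$xv=-P-p\lambda,\qquad y(v+\kappa)=(v+\gamma)(1-x/\lambda),$$
and $v+\kappa\not\equiv0$ because $v(a)=0$. So $\hat y=y$ in every case. ∎

**Proof of the Theorem.** By Table 2, there is a unique $b$ with $Q(a,b)=q$. By (A), some solution $y$ has the special pair $(a,b)$. By the Proposition it has the data of $\mathcal H(a,q)$, and by Lemma 4 it is the only such solution. This proves part 1.

The Proposition also shows that every special pair of $y$ gives a Heun equation with these data.

Conversely, suppose that $\mathcal H(\hat a,\hat q)$ has these data. For the parameter values that admit exceptional pairs, the exponents of (1) at $e$ differ by $1$. The first Frobenius relation shows that the exceptional pairs are exactly those with no logarithm at $e$. This property depends only on the monodromy, so $(\hat a,\hat q)$ is non-exceptional.

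The construction above now gives a solution $\hat y$ with the same data and with a special pair $(\hat a,\hat b)$ such that $Q(\hat a,\hat b)=\hat q$. By Lemma 4, $\hat y=y$. This proves part 2.

Finally, the $a_n$ are poles or zeros of the meromorphic function $y\not\equiv0$, and each $a_n$ carries a single $b_n$. This proves part 3. ∎

**Remark 1 (the exceptions are necessary).** In case 34 the exceptional pair would give $y\equiv0$, and [XXZ] assumes $2\alpha\notin\mathbb Z$ there. In case VI with $\nu=0$, no $b$ gives $q=q_*(a)$.

In case V with $\gamma=0$, setting $v\equiv0$ turns (3) into a Riccati equation. Its solutions solve PV, and their poles have $Q=0$. A diagonal conjugation removes $y$ from the matrix in the appendix. All these solutions therefore have the same data, and uniqueness fails.

**Remark 2 (a correction).** The formulas for $Q$ agree with those of [XXZ], except at the double poles of PVI. There the formula in the arXiv text (§8.1, Case 4) exceeds ours by $(2\alpha+3)a-1$.

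Our constant has an independent check. When $\nu=0$, equation (2) has equal exponents at infinity, and hence a logarithm. The one value omitted by $Q(a,\cdot)$ must therefore be the value for which (1) has no logarithm, which is $q_*(a)$.

## Appendix. The matrix systems

We write the systems of [JM, Appendix C], and the P34 system of [FIKN, XXZ], as $\sigma\Psi'=\mathcal A\Psi$. We have multiplied $\Psi$ by an elementary scalar function and removed the auxiliary diagonal gauge. In case I the two components are interchanged. In case III our $z$ is $x$ times the Jimbo–Miwa variable.

$$\mathcal A_{\rm I}=\begin{pmatrix}P&4(z-y)\\ z^2+yz+y^2+\frac x2&-P\end{pmatrix},\qquad 
\mathcal A_{\rm II}=\begin{pmatrix}P&z-y\\ 2-p-2P(z+y)&-P-\tau\end{pmatrix},$$

$$\mathcal A_{\rm IV}=\begin{pmatrix}P&z-\lambda\\ (2-p-2P)z+\frac{P(P+\gamma-1)}\lambda&1-P-\tau\end{pmatrix},$$

$$\mathcal A_{34}=\begin{pmatrix}P&z-y\\ z^2+(x+y)z+\frac{P(P+2\alpha)}y&-P-2\alpha\end{pmatrix},$$

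$$\mathcal A_{\rm III}=\begin{pmatrix}xv-2pz&yz+x\\ v(v-\frac x2)(yz-x)+\big((4p+1-\gamma)v-xp\big)z&(1+2p)z-xv-\tau\end{pmatrix},\qquad xv=P+2p\lambda,$$

$$\mathcal A_{\rm V}=\begin{pmatrix}0&0\\0&-\sigma\end{pmatrix}+(z-x)\begin{pmatrix}v&-v-\gamma\\ v&-v-\gamma\end{pmatrix}+z\begin{pmatrix}-v-p&y(v+\kappa)\\ -(v+p)/y&v+\kappa\end{pmatrix}.$$

In case VI, $\mathcal A/\sigma$ is Fuchsian. Its residues at $0,1,x$ have determinant $0$, traces $1-\gamma,\ 1-\delta,\ 1-\epsilon$, and sum $\operatorname{diag}(1-\beta,1-\alpha)$. This parametrization degenerates when $\alpha=\beta$. In that case we take Fuchs's scalar pair (2), (5), which exists for all parameters, as the linear problem.

In every case $\mathcal A_{12}$ is linear in $z$ with root $\lambda$. Eliminating the second component gives (2), with
$$P=\mathcal A_{11}(\lambda),\qquad \tilde\tau=\sigma'-\operatorname{tr}\mathcal A,\qquad \tilde\eta-H=\frac{\det\mathcal A}\sigma-\mathcal A_{11}'+\frac{\mathcal A_{11}-P}{z-\lambda}.$$
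Here $\sigma$ divides $\det\mathcal A$. The last two terms cancel, except in case VI, where their sum is $(\beta-1)(z-\lambda)$. The leading coefficients of $\det\mathcal A$ then give the stated $\tilde\eta$.

The column $P$ of Table 3, together with (3), restates the Jimbo–Miwa equation for $\dot y$. Finally, write the Lax pair as $\Psi'=A\Psi$, $\dot\Psi=B\Psi$. Eliminating the second row gives (5), with $\xi=B_{12}/A_{12}$.

## References

- [BCG] M. Bertola, E. Chavez-Heredia, T. Grava, *Exactly solvable anharmonic oscillator, degenerate orthogonal polynomials and Painlevé II*, arXiv:2203.16889.
- [CKL] Z. Chen, T.-J. Kuo, C.-S. Lin, *Hamiltonian system for the elliptic form of Painlevé VI equation*, arXiv:1506.06545.
- [DIL] J. Dereziński, A. Ishkhanyan, A. Latosiński, *From Heun class equations to Painlevé equations*, SIGMA 17 (2021), 056.
- [DK] B. Dubrovin, A. Kapaev, *A Riemann–Hilbert approach to the Heun equation*, SIGMA 14 (2018), 093.
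- [DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 32.
- [EG] A. Eremenko, A. Gabrielov, *Circular pentagons and real solutions of Painlevé VI equations*, arXiv:1611.01356.
- [F] R. Fuchs, *Über lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singulären Stellen*, Math. Ann. 63 (1907), 301–321.
- [FIKN] A. Fokas, A. Its, A. Kapaev, V. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, AMS, 2006.
- [GLS] V. Gromak, I. Laine, S. Shimomura, *Painlevé Differential Equations in the Complex Plane*, de Gruyter, 2002.
- [IN] A. Its, V. Novokshenov, *The Isomonodromic Deformation Method in the Theory of Painlevé Equations*, Lecture Notes in Math. 1191, Springer, 1986.
- [JM] M. Jimbo, T. Miwa, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II*, Physica D 2 (1981), 407–448.
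- [JMU] M. Jimbo, T. Miwa, K. Ueno, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I*, Physica D 2 (1981), 306–352.
- [LLNZ] A. Litvinov, S. Lukyanov, N. Nekrasov, A. Zamolodchikov, *Classical conformal blocks and Painlevé VI*, JHEP 07 (2014), 144.
- [M] D. Masoero, *Poles of intégrale tritronquée and anharmonic oscillators. A WKB approach*, arXiv:0909.5537.
- [MR] D. Masoero, P. Roffelsen, *Poles of Painlevé IV rationals and their distribution*, SIGMA 14 (2018), 002.
- [XXZ] J. Xia, S.-X. Xu, Y.-Q. Zhao, *Isomonodromy sets of accessory parameters for Heun class equations*, arXiv:2101.02864.
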